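\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\eps{\varepsilon}
\def\oeps{\Omega^\eps}
\def\into{\int_\Omega}
\def\wto{\rightharpoonup}
\def\tA{{}^t\!A}
\def\cH{\mathcal H}
\def\cE{\mathcal E}
\DeclareMathOperator{\dv}{div}

\title{A semilinear elliptic equation with an arbitrary singularity at $u=0$:\\ homogenization and correctors in arbitrarily varying domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nonnegative solutions of
\[
\begin{cases}
-\dv A^\eps(x)Du^\eps=F(x,u^\eps)&\text{in }\oeps,\\
u^\eps=0&\text{on }\partial\oeps,
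\end{cases}
\]
where the $\oeps$ are arbitrary open subsets of a bounded open set, the matrices $A^\eps$ are equibounded and equicoercive, and $F(x,s)\ge0$ may blow up at any rate as $s\to0$. Neither symmetry of $A^\eps$ nor monotonicity of $F$ is assumed, and the data may be integrable functions or measures which do not charge sets of zero capacity.

We prove that a subsequence converges to a solution of the equation which has the same nonlinearity and the homogenized operator of the linear theory. For data in $H^{-1}$ we prove a corrector result valid for every singularity. In the case of many small holes this answers a question left open by Giachetti, Mart\'inez-Aparicio and Murat.

We also characterize the cases where the corrector holds in the full $H^1_0$ norm. For a singularity $s^{-\gamma}$ the sharp ranges are $\gamma<1$ for arbitrary domains, $\gamma\le1$ in the framework of Cioranescu and Murat, and $\gamma<3$ for periodic balls of critical size.

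\medskip
\noindent\emph{Keywords:} semilinear equations, singularity at $u=0$, homogenization, relaxed Dirichlet problems, correctors. \emph{MSC:} 35B27, 35J25, 35J61, 35J75.
\end{abstract}

\section{Introduction}

This paper is concerned with the behaviour, as $\eps$ tends to zero, of the nonnegative solutions of
\begin{equation}\label{intro}
\begin{cases}
-\dv A^\eps(x)Du^\eps=F(x,u^\eps)&\text{in }\oeps,\\
u^\eps=0&\text{on }\partial\oeps,
\end{cases}
\end{equation}
where the open sets $\oeps$ lie in a fixed bounded open set $\Omega$. A typical right-hand side is
\[
F(x,s)=f(x)g(s)+l(x),
\]
with $f,l\ge0$ integrable and $g:[0,+\infty[\,\to[0,+\infty]$ continuous, finite for $s>0$ and bounded at infinity. For instance $g(s)$ can be $s^{-\gamma}$ with any $\gamma>0$, or $e^{1/s}(2+\sin\frac1s)$.

For fixed $\eps$, basic references are the papers \cite{CRT} by M.G.~Crandall, P.H.~Rabinowitz and L.~Tartar and \cite{BO} by L.~Boccardo and L.~Orsina. A.C.~Lazer and P.J.~McKenna proved in \cite{LM} that in a smooth domain the classical solution of $-\Delta u=u^{-\gamma}$ has finite energy if and only if $\gamma<3$. There is thus in general no $H^1_0$ estimate for \eqref{intro}.

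The homogenization of \eqref{intro} has been studied in two separate situations. In the first one the domain is fixed and the matrices vary. This case was treated by L.~Boccardo and J.~Casado-D\'iaz \cite{BC} for $F=f(x)s^{-\gamma}$, and by T.~Hara \cite{H} when $\gamma\le1$ and $f$ is a measure, possibly depending on $\eps$. Both works use the monotonicity of $F$.

In the second one the matrix is fixed and $\Omega$ is perforated by many small holes, in the framework of D.~Cioranescu and F.~Murat \cite{CM}. D.~Giachetti, P.J.~Mart\'inez-Aparicio and F.~Murat proved in \cite[Theorem 5.2]{GMM1} that the strange term $\mu u^0$ of the linear theory appears in the limit when $F\le h(x)(s^{-\gamma}+1)$, with $\gamma\le1$ and $h$ in a Lebesgue space contained in $H^{-1}(\Omega)$. Assuming further that $A$ is symmetric and $u^0$ is bounded, they showed in \cite[Theorem 5.5]{GMM1} that $u^\eps-w^\eps u^0\to0$ in $H_0^1(\Omega)$, where $w^\eps$ is the test function of \cite{CM}. In \cite{GMM3}, using the notion of solution of \cite{GMM2}, they extended the homogenization result to arbitrary singularities in the same geometry. The corrector result for such singularities is stated as an open problem in the Introduction of \cite{GMM3}, and to our knowledge it has remained open.

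In the present paper we improve these results in three ways.

First, we remove every geometric assumption. Theorem~\ref{hom} performs the homogenization for arbitrary open sets and simultaneously varying nonsymmetric matrices, for any singularity, and for data in $L^1+H^{-1}$. The holes may have a nonvanishing volume and the limit measure may be infinite on large sets. Correspondingly, $F(x,u^0)$ may be infinite on a set of positive measure.

Second, for data in $H^{-1}$ we prove a corrector result for the same domains, matrices and singularities (Theorem~\ref{cor}). In the framework of \cite{CM}, when $A$ is symmetric and $u^0$ is bounded, it implies that for every $k>0$
\[
(u^\eps-k)^+-(w^\eps u^0-k)^+\to0\ \text{ in }H^1_0(\Omega),\qquad
w^\eps D(u^\eps-w^\eps u^0)\to0\ \text{ in }L^2_{\rm loc}(\Omega)^N .
\]
This solves the problem raised in \cite{GMM3}. With a suitable modification of $w^\eps u^0$, symmetry and boundedness are not needed either (Theorem~\ref{corCM}).

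Third, we determine when the truncation and the weight can be dropped. Theorem~\ref{energy} gives a necessary and sufficient condition. If $F\le Cs^{-\gamma}$ near $s=0$, this condition holds for all domains when $\gamma<1$, in the framework of \cite{CM} when $\gamma\le1$, and for periodic balls of critical size in a smooth domain when $\gamma<3$. None of these ranges can be enlarged (Remark~\ref{sharp}).

The proofs rest on two observations. By the domination principle of potential theory, the part of $F(x,u)$ carried by $\{u\le\delta\}$ has a potential which is at most $\delta$, whatever the domain, the matrix and the singularity (Proposition~\ref{small}). This pointwise bound replaces the integral estimates near $\{u=0\}$ of \cite{GMM1,GMM3}. For the corrector, we compare $u^\eps$ with the linear corrector of $(u^0-\delta)^+$ rather than of $u^0$. In the resulting estimates the singular part of $F$ is either absent or has the good sign. For the linear problem we rely on the compactness theorem of G.~Dal~Maso and F.~Murat \cite{DMM}.

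The paper is organized as follows. Section~2 contains the assumptions and Section~3 the definition of a solution. The results are stated in Section~4 for arbitrary domains and in Section~5 for domains with many small holes. Section~6 gives the a priori estimates. The homogenization and existence theorems are proved in Section~7, the general corrector theorems in Section~8, and the results of Section~5 in Section~9.

\section{Assumptions}

We fix a bounded open set $\Omega\subset\mathbb R^N$, $N\ge2$, and constants $0<\alpha\le\beta$. Sobolev functions are identified with their quasi-continuous representatives, and ``q.e.'' means outside a set of zero capacity. For $\omega\subset\Omega$ open, the functions of $H^1_0(\omega)$ are extended by zero.

In order to treat \eqref{intro} and its limit together, we consider the problem
\begin{equation}\label{P}
\begin{cases}
-\dv A(x)Du+\mu u=F(x,u)\,\sigma&\text{in }\Omega,\\
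u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
On the left-hand side we assume that
\begin{equation}\label{hA}
A\in L^\infty(\Omega)^{N\times N},\qquad A\ge\alpha I,\quad A^{-1}\ge\beta^{-1}I\ \text{ a.e.},\qquad \mu\in\mathcal M_0^+(\Omega).
\end{equation}
As in \cite{DMM}, $\mathcal M_0^+(\Omega)$ is the class of Borel measures with values in $[0,+\infty]$ which vanish on sets of zero capacity and are outer regular with respect to quasi-open sets. We set
\[
V=H^1_0(\Omega)\cap L^2(\Omega;d\mu),\qquad a(y,z)=\into ADyDz+\into yz\,d\mu,\qquad \|y\|=a(y,y)^{1/2}.
\]
Then $V$ is a Hilbert space, $|A|\le\beta$, and $|a(y,z)|\le(\beta/\alpha)\|y\|\|z\|$. For $\omega\subset\Omega$ open, let $\mu_\omega(B)$ be $0$ if $B\setminus\omega$ has zero capacity and $+\infty$ otherwise. For $\mu=\mu_\omega$ one has $V=H^1_0(\omega)$, and \eqref{P} is the Dirichlet problem in $\omega$.

The measure $\sigma$ is the same throughout the paper. We assume that
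\begin{equation}\label{hs}
\sigma\text{ is a finite Borel measure on }\Omega,\qquad \sigma\ge dx,\qquad \sigma\in H^{-1}(\Omega).
\end{equation}
We denote by $\cH$ the cone of Borel functions $h\ge0$ such that $\into h|z|\,d\sigma\le C\|Dz\|_{L^2}$ for some $C$ and all $z\in H_0^1(\Omega)$. It contains the nonnegative constants, and we identify $h\in\cH$ with $h\sigma\in H^{-1}(\Omega)$. On $F$ we assume that
\begin{equation}\label{hF}
\begin{cases}
F:\Omega\times[0,+\infty[\,\to[0,+\infty]\text{ is Borel in $x$ and continuous in $s$},\\
\forall\delta>0,\ \exists h_\delta=h_\delta'+h_\delta''\text{ with }0\le h'_\delta\in L^1(\Omega;d\sigma),\ h_\delta''\in\cH,\text{ such that}\\
F(x,s)\le h_\delta(x)\quad\text{for $\sigma$-a.e. }x\text{ and all } s\ge\delta.
\end{cases}
\end{equation}
For the corrector results we will require in addition that
\begin{equation}\label{hH}
h_\delta\in\cH\qquad\forall\delta>0.
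\end{equation}

\begin{remark}
The main case is $\sigma=dx$. The nonlinearities of \cite{GMM1,GMM2,GMM3} then satisfy \eqref{hF} and \eqref{hH}. A general $\sigma$ allows measure data, since a nonnegative Radon measure which does not charge sets of zero capacity has a density with respect to some $\sigma$ satisfying \eqref{hs} (see \cite{DM}). \qed
\end{remark}

\noindent\textbf{Notation}

For $k>0$ we write $T_k(s)=\max\{-k,\min\{s,k\}\}$, $G_k(s)=s-T_k(s)$ and $T_mG_k=T_m\circ G_k$. The norms of $L^2(\Omega)$ and $L^\infty(\Omega)$ are $\|\cdot\|_2$ and $\|\cdot\|_\infty$. Integrals in which no measure is indicated are Lebesgue integrals. We use the convention $0\cdot\infty=0$ and set $\kappa=4\beta\alpha^{-3/2}$.

\begin{remark}
We will often use the following facts. By Mazur's lemma, a bounded sequence of $V$ which converges q.e.\ converges weakly in $V$ to its pointwise limit. If $S$ is continuous and piecewise affine with slopes $0$ or $1$, and $S(0)=0$, then
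\begin{equation}\label{chain}
S(y)\in V\quad\text{and}\quad\|S(y)\|^2\le a(y,S(y))\qquad\forall y\in V.
\end{equation}
If $z_j\wto z$ in $H^1_0(\Omega)$, then $|z_j-z|\wto0$ in $H^1_0(\Omega)$, and therefore
\begin{equation}\label{compact}
\into h|z_j-z|\,d\sigma\to0\qquad\forall h\in\cH.
\end{equation}
In particular $z_j\to z$ in $L^1(\Omega;d\sigma)$. Finally,
\begin{equation}\label{dom}
0\le g_j\le h\in\cH\ \text{ and }\ g_j\to g\ \ \sigma\text{-a.e.}\quad\Longrightarrow\quad g_j\to g\text{ strongly in }H^{-1}(\Omega).
\end{equation}
Indeed, whenever $z_j\wto z$ along a subsequence, $|\into(g_j-g)z_j\,d\sigma|$ is at most $\into h|z_j-z|\,d\sigma+\into|g_j-g||z|\,d\sigma$, which tends to zero. \qed
\end{remark}

\section{Definition of a solution to problem (\ref{P})}

For $\xi\in H^{-1}(\Omega)$, let $R\xi\in V$ be defined by $a(R\xi,z)=\langle\xi,z\rangle$ for every $z\in V$. The operator $R$ is order preserving. For a Borel function $f:\Omega\to[0,+\infty]$ we set
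\[
Rf=\sup_n R(T_n(f))\quad\text{q.e. in }\Omega.
\]
By \eqref{dom}, this agrees with the previous definition on $\cH$ and commutes with increasing limits. It is therefore additive.

\begin{definition}\label{sol}
A solution to \eqref{P} is a Borel function $u\ge0$ which is finite $\sigma$-a.e.\ and satisfies
\[
u=R(F(\cdot,u))\quad\text{q.e. in }\Omega.
\]
\end{definition}

This is a solution by duality in the sense of G.~Stampacchia. A definition of the same type is used for singular problems by T.~Klimsiak \cite{K}. Given $u$, we will always write
\begin{equation}\label{un}
f=F(\cdot,u),\qquad u_n=R(T_n(f))\in V,\qquad \cE(u)=\into fu\,d\sigma,
\end{equation}
so that $u_n\uparrow u$ q.e.\ when $u$ is a solution. The next Proposition shows that the solutions of finite energy are those of \cite{GMM1}; see \cite{OP} for similar criteria.

\begin{proposition}\label{finite}
A solution $u$ belongs to $V$ if and only if $\cE(u)<+\infty$. A nonnegative $u\in V$ is a solution if and only if
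\begin{equation}\label{weak}
a(u,z)=\into F(x,u)z\,d\sigma\qquad\forall z\in V,\ z\ge0,
\end{equation}
and then $\|u\|^2=\cE(u)$.
\end{proposition}

\begin{proof}
If $u_n$ is bounded in $V$, then $Rf\in V$ and, by monotone convergence, $a(Rf,z)=\into fz\,d\sigma$ for all nonnegative $z\in V$. Now $\|u_n\|^2=\into T_n(f)u_n\,d\sigma$ is at most $\cE(u)$ if $u$ is a solution, at most $a(u_n,u)$ if $u$ is a solution which belongs to $V$, and at most $a(u,u_n)$ if $u\in V$ satisfies \eqref{weak}. In the last case we obtain $a(u-Rf,z)=0$ for every $z\in V$, that is $u=Rf$. All the assertions follow.
\end{proof}

\begin{remark}
Let $\sigma=dx$ and $\mu=\mu_\omega$, and let $u$ be a solution in $\omega$ in the sense of \cite{GMM2,GMM3}. For $0\le g\in L^\infty(\omega)$, the function $v\in H_0^1(\omega)\cap L^\infty(\omega)$ such that $-\dv\tA Dv=g$ is an admissible test function in that definition, and it gives $\int_\omega gu=\int_\omega fv$. Since $\int_\omega gu_n=\int_\omega T_n(f)v$, we get $u=Rf$ a.e. Hence our results apply to all the solutions considered in \cite{GMM2,GMM3}. In the other direction, \eqref{pde} below shows that under \eqref{hH} the solutions of Definition~\ref{sol} satisfy the differential equation. \qed
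\end{remark}

\section{Statements of the existence, homogenization and corrector results}

\begin{theorem}[\textbf{Existence and uniqueness}]\label{exist}
Assume \eqref{hA}, \eqref{hs} and \eqref{hF}. Then problem \eqref{P} has a solution. This solution is unique if $F$ is nonincreasing in $s$.
\end{theorem}

Let now $\eps$ run through a sequence tending to zero. For these values and for $\eps=0$ we consider pairs $(A^\eps,\mu^\eps)$ satisfying \eqref{hA}, and we denote by $V^\eps$, $a^\eps$, $\|\cdot\|_\eps$, $R^\eps$ the corresponding objects. We assume that
\begin{equation}\label{lin}
R^\eps\xi\wto R^0\xi\ \text{ weakly in }H^1_0(\Omega)\qquad\forall\xi\in H^{-1}(\Omega).
\end{equation}
This is no restriction. Indeed it is proved in \cite[Section 5]{DMM} that \emph{every sequence $(A^\eps,\mu^\eps)$ satisfying \eqref{hA} has a subsequence for which \eqref{lin} holds, where $A^0$ is the $H$-limit of $A^\eps$ and $\mu^0\in\mathcal M_0^+(\Omega)$.} This applies in particular to $\mu^\eps=\mu_{\oeps}$, for arbitrary open sets $\oeps\subset\Omega$.

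We also let the nonlinearity vary, as in the stability theorem of \cite{GMM1}:
\begin{equation}\label{Feps}
\begin{cases}
\text{the functions $F^\eps$, $\eps\ge0$, satisfy \eqref{hF} with the same $h_\delta$},\\
\text{for $\sigma$-a.e. $x$, }\ F^\eps(x,s^\eps)\to F^0(x,s)\text{ whenever }s^\eps\to s\text{ in }[0,+\infty[.
\end{cases}
\end{equation}
We denote by \eqref{P}$^\eps$ the problem with data $(A^\eps,\mu^\eps,F^\eps)$.

\begin{theorem}[\textbf{Homogenization}]\label{hom}
Assume \eqref{hs}, \eqref{lin} and \eqref{Feps}, and let $u^\eps$ be any solution to \eqref{P}$^\eps$. Then there exist a subsequence and a solution $u^0$ to \eqref{P}$^0$ such that
\begin{equation}\label{conv}
u^\eps\to u^0\ \ \sigma\text{-a.e.},\qquad T_mG_k(u^\eps)\wto T_mG_k(u^0)\ \text{ weakly in }H^1_0(\Omega)\quad\forall k,m>0.
\end{equation}
If \eqref{hH} holds, then also $G_k(u^\eps)\wto G_k(u^0)$ weakly in $H^1_0(\Omega)$ for every $k>0$.
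\end{theorem}

If $F^0$ is nonincreasing in $s$, then $u^0$ is unique and the whole sequence converges in $\sigma$-measure.

To state the corrector results, we say that $z^\eps\in V^\eps$ has \emph{bounded energy} if $\|z^\eps\|_\eps$ is bounded. The weak $H^1_0(\Omega)$ cluster points of such a sequence belong to $V^0$ (Proposition~\ref{lincor}).

\begin{definition}\label{deflc}
A \emph{linear corrector} of $y\in V^0$ is a sequence $y^\eps\in V^\eps$ of bounded energy such that $y^\eps\wto y$ in $H_0^1(\Omega)$ and
\[
a^\eps(y^\eps,z^\eps)\to a^0(y,z)
\]
whenever, along a subsequence, $z^\eps\in V^\eps$ has bounded energy and $z^\eps\wto z$ in $H^1_0(\Omega)$.
\end{definition}

This is an abstract form of the main property of the test functions of \cite{CM} (see also \cite{C}), and it does not involve $F$. For example, $R^\eps\xi$ is a linear corrector of $R^0\xi$; explicit approximations of $R^\eps\xi$ are given in \cite{DMM}. By Proposition~\ref{lincor}, every $y\in V^0$ has a linear corrector. It is unique up to a sequence whose energy tends to zero, and it can be chosen nonnegative if $y\ge0$.

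Under \eqref{hH}, every solution $u$ satisfies $G_k(u)\in V$ for all $k>0$ (Proposition~\ref{apriori}). We define $Du$ by $Du=DG_k(u)$ on $\{u>k\}$ and $Du=0$ on $\{u=0\}$.

\begin{theorem}[\textbf{Corrector}]\label{cor}
Assume \eqref{hs}, \eqref{hH}, \eqref{lin} and \eqref{Feps}, and let $u^\eps$, $u^0$ be solutions which satisfy \eqref{conv}. Fix $\delta>0$ and let $c_\delta^\eps\ge0$ be a linear corrector of $G_\delta(u^0)$. Then $G_\delta(u^\eps-c_\delta^\eps)\in V^\eps$ and
\begin{equation}\label{cor1}
\|G_\delta(u^\eps-c^\eps_\delta)\|_\eps\to0.
\end{equation}
Moreover, for every sequence $\varphi^\eps\in V^\eps$ which has bounded energy and is bounded in $L^\infty(\Omega)$,
\begin{equation}\label{cor2}
\limsup_\eps\|\varphi^\eps D(u^\eps-c^\eps_\delta)\|_2\le\kappa\,\delta\,\limsup_\eps\|\varphi^\eps\|_\eps .
\end{equation}
\end{theorem}

\begin{remark}
The constant $\kappa$ depends only on $\alpha$ and $\beta$. The choice $\varphi^\eps=T_1(\frac2kG_{k/2}(u^\eps))$ gives
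\[
\limsup_\eps\int_{\{u^\eps>k\}}|Du^\eps-Dc_\delta^\eps|^2\le C_k\,\delta^2,
\]
with $C_k$ independent of $\delta$. Thus above any positive level $Du^\eps$ has the oscillations of the linear problem, even when $u^\eps$ has infinite energy. \qed
\end{remark}

In the last result of this Section, $\tau^\eps\in V^\eps$ is the adjoint torsion function, defined by $a^\eps(z,\tau^\eps)=\into z\,dx$ for every $z\in V^\eps$. It is nonnegative.

\begin{theorem}[\textbf{Corrector in the energy norm}]\label{energy}
Under the assumptions of Theorem~\ref{cor}, the following assertions are equivalent:
\begin{itemize}
\item[i)] $u^0\in V^0$, $u^\eps\in V^\eps$ for $\eps$ small, and $\|u^\eps-y^\eps\|_\eps\to0$, where $y^\eps$ is a linear corrector of $u^0$;
\item[ii)] $\displaystyle\lim_{\delta\to0}\limsup_\eps\int_{\{u^\eps\le\delta\}}F^\eps(x,u^\eps)u^\eps\,d\sigma=0$.
\end{itemize}
They hold if there exist a Borel function $h\ge0$ and exponents $\gamma,\theta\ge0$ such that
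\begin{equation}\label{tors}
F^\eps(x,s)\le\frac{h(x)}{s^\gamma}\ \text{ for }0<s\le1,\qquad
\sup_{\eps>0}\int_{\{\tau^\eps>0\}}\frac{h}{(\tau^\eps)^{\theta}}\,d\sigma<+\infty,\qquad\gamma<1+2\theta.
\end{equation}
In particular (take $\theta=0$) they hold for arbitrary domains if the first inequality is satisfied with $\gamma<1$ and $h\in L^1(\Omega;d\sigma)$.
\end{theorem}

\section{Statement of the corrector results in a domain with many small holes}

\subsection{The perforated domains}

In this Section $A^\eps=A$ is fixed and $\mu^\eps=\mu_{\oeps}$. We make the assumptions of \cite{GMM1,GMM3}: there exist $w^\eps\in H^1(\Omega)$ and $\nu^\eps,\mu\in H^{-1}(\Omega)$ such that
\begin{equation}\label{w1}
\begin{cases}
0\le w^\eps\le1,\qquad w^\eps\wto1\text{ weakly in }H^1(\Omega),\\
w^\eps\psi\in H^1_0(\oeps)\quad\forall\psi\in H^1_0(\Omega)\cap L^\infty(\Omega),
\end{cases}
\end{equation}
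\begin{equation}\label{w2}
\begin{cases}
\displaystyle\into\tA Dw^\eps Dz=\langle\nu^\eps,z\rangle\quad\forall z\in H^1_0(\oeps),\\
\nu^\eps\ge0,\qquad\nu^\eps\to\mu\text{ strongly in }H^{-1}(\Omega).
\end{cases}
\end{equation}
Then $\mu$ is a finite nonnegative measure, and \eqref{lin} holds with $(A^0,\mu^0)=(A,\mu)$. This is proved for $\xi\in L^2(\Omega)$ in \cite{CM} (see \cite[Subsection 5.1]{GMM1}) and follows for $\xi\in H^{-1}(\Omega)$ by density. In particular $H_0^1(\Omega)\cap L^\infty(\Omega)\subset V^0$.

The function $w^\eps$ is adapted to $\tA$. To obtain a function adapted to $A$, we set
\begin{equation}\label{p}
\begin{cases}
p^\eps=\min\{w^\eps+q^\eps,1\},\quad\text{where }q^\eps\in H^1_0(\oeps)\text{ solves}\\
\displaystyle\into ADq^\eps Dz=\into(\tA-A)Dw^\eps Dz\quad\forall z\in H^1_0(\oeps).
\end{cases}
\end{equation}
Thus $p^\eps=w^\eps$ when $A$ is symmetric.

By the \emph{periodic model} we mean the following example. The set $\Omega$ is smooth, $A=I$ and $\sigma=dx$. With $d(x)=\operatorname{dist}(x,\partial\Omega)$, the holes are the closed balls centred at the points $x_i\in2\eps\mathbb Z^N$ such that $d(x_i)\ge2\eps$, of radius
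\[
\rho^\eps=C_0\eps^{N/(N-2)}\ \text{ if }N\ge3,\qquad\rho^\eps=\exp(-C_0/\eps^2)\ \text{ if }N=2.
\]
The function $w^\eps$ is $0$ on the holes, $1$ outside the balls $B(x_i,\eps)$, and harmonic in between. For the full lattice, \eqref{w1} and \eqref{w2} are proved in \cite{CM}, and $\mu$ is a constant. Omitting the holes close to $\partial\Omega$ preserves these properties. Indeed, for $\phi\in\mathcal D(\Omega)$ with $0\le\phi\le1$ and $\eps$ small, the omitted part of $\nu^\eps$ lies between $0$ and $(1-\phi)\nu^\eps$, and $\|(1-\phi)\mu\|_{H^{-1}}$ can be made arbitrarily small.

\subsection{The corrector results}

\begin{theorem}[\textbf{Explicit corrector for an arbitrary singularity}]\label{corCM}
Assume \eqref{hs}, \eqref{hH}, \eqref{Feps}, \eqref{w1} and \eqref{w2}, and let $u^\eps$, $u^0$ be solutions which satisfy \eqref{conv}. There exist integers $m^\eps\to+\infty$, depending only on $u^0$ and on the linear problem, such that the functions
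\[
c^\eps=p^\eps\,T_{m^\eps}(u^0),\qquad r^\eps=u^\eps-c^\eps
\]
satisfy, for every $k>0$,
\begin{equation}\label{CM1}
G_k(r^\eps)\to0\quad\text{and}\quad G_k(u^\eps)-G_k(c^\eps)\to0\qquad\text{strongly in }H^1_0(\Omega),
\end{equation}
and, for every sequence $\varphi^\eps\in H^1_0(\oeps)$ which is bounded in $H^1_0(\Omega)\cap L^\infty(\Omega)$,
\begin{equation}\label{CM2}
\varphi^\eps Dr^\eps\to0\qquad\text{strongly in }L^2(\Omega)^N.
\end{equation}
If $A$ is symmetric and $u^0$ is bounded, then $c^\eps=w^\eps u^0$ for $\eps$ small.
\end{theorem}

One can take $\varphi^\eps=w^\eps\psi$ in \eqref{CM2}, with $\psi\in H_0^1(\Omega)\cap L^\infty(\Omega)$. The basic a priori estimates of \cite{GMM2,GMM3} bound $G_k(u^\eps)$ in $H_0^1$ and $\varphi^\eps DT_k(u^\eps)$ in $L^2$. Theorem~\ref{corCM} says that the remainder $r^\eps$ tends to zero in both of these senses.

\begin{theorem}[\textbf{Explicit corrector in $H^1_0(\Omega)$}]\label{corH1}
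In the setting of Theorem~\ref{corCM}, assume one of the following:
\begin{itemize}
\item[a)] $F^\eps(x,s)\le h(x)/s$ for $0<s\le1$, with $h\in L^1(\Omega;d\sigma)$;
\item[b)] we are in the periodic model, and $F^\eps(x,s)\le Cs^{-\gamma}$ for $0<s\le1$, with $0\le\gamma<3$.
\end{itemize}
Then $u^0\in H^1_0(\Omega)\cap L^2(\Omega;d\mu)$ and $r^\eps\to0$ strongly in $H^1_0(\Omega)$.
\end{theorem}

Case a) contains \cite[Theorem 5.5]{GMM1} and frees it from the symmetry of $A$ and the boundedness of $u^0$.

\begin{remark}\label{sharp}
The three ranges $\gamma<1$, $\gamma\le1$ and $\gamma<3$ are sharp. Let $A=I$, $\sigma=dx$ and $F=s^{-\gamma}$. In a smooth domain, the maximum principle shows that the classical solution $U$ of \cite{LM} satisfies
\[
R(T_n(U^{-\gamma}))\le U\le R(\min\{U^{-\gamma},\delta^{-\gamma}\})+\delta\qquad\forall n,\ \forall\delta>0.
\]
It is therefore the solution of Definition~\ref{sol}.

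\emph{Arbitrary domains, $\gamma=1$.} Let $\oeps=\Omega\setminus\{x_1\in\eps\mathbb Z\}$. Poincar\'e's inequality gives $R^0=0$, so $u^0=0$. By \eqref{pde} below $u^\eps>0$ a.e., hence $\|Du^\eps\|_2^2=\cE(u^\eps)=|\Omega|$. Assertion i) of Theorem~\ref{energy} fails.

\emph{Framework \eqref{w1}--\eqref{w2}, $1<\gamma<3$.} Let $\Omega$ be the unit ball, $U$ the solution in $\Omega$, and $b=2(\gamma-1)/(\gamma+1)>0$. Choose $\rho=\rho(\eps)$ so small that $B(0,\eps)$ contains $\lceil\rho^{b-N}\rceil$ disjoint open balls $B(x_i,\rho)$. Let $\oeps$ be the union of these balls and of the annulus $\{\eps<|x|<1\}$. Take $w^\eps$ equal to $0$ on $\overline B(0,\eps)$, harmonic in the annulus and equal to $1$ on $\partial\Omega$. Then \eqref{w1} and \eqref{w2} hold with $\nu^\eps=\mu=0$. Moreover $u^\eps\in H_0^1(\oeps)$ and $u^0=U\in H^1_0(\Omega)\cap L^\infty(\Omega)$. In $B(x_i,\rho)$ one has $r^\eps=u^\eps=\rho^{2/(1+\gamma)}U((x-x_i)/\rho)$, whose energy is $\rho^{N-b}\|DU\|_2^2$. Hence $\|Dr^\eps\|_2\ge\|DU\|_2$ for every $\eps$. The truncation in \eqref{CM1} and the weight in \eqref{CM2} are thus necessary even for solutions of finite energy.

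\emph{Periodic model, $\gamma\ge3$.} Here $u^\eps\notin H^1_0(\oeps)$ by \cite{LM}, so the conclusion of Theorem~\ref{corH1} fails. \qed
\end{remark}

\section{A priori estimates}

In this Section we assume \eqref{hA}, \eqref{hs} and \eqref{hF}, and we use the notation \eqref{un}. No constant depends on $A$ or $\mu$ except through $\alpha$ and $\beta$. We begin with the classical domination principle, which we prove in the form needed here.

\begin{proposition}[\textbf{Domination principle}]\label{domin}
Let $g_1,g_2:\Omega\to[0,+\infty]$ be Borel functions and let $\delta\ge0$. If $Rg_1\le Rg_2+\delta$ holds $\sigma$-a.e.\ on $\{g_1>0\}$, then it holds q.e.\ in $\Omega$.
\end{proposition}

\begin{proof}
Fix $m$, and set $y=R(T_m(g_1))$, $y_n=R(T_n(g_2))$ and $\psi_n=(y-y_n-\delta)^+$. By \eqref{chain},
\[
\|\psi_n\|^2\le a(y-y_n,\psi_n)\le\into T_m(g_1)\psi_n\,d\sigma.
\]
The functions $\psi_n$ are dominated by $y\in L^1(\Omega;d\sigma)$. They decrease q.e.\ to $(y-Rg_2-\delta)^+$, which vanishes $\sigma$-a.e.\ on $\{g_1>0\}$. Hence $\psi_n\to0$ in $V$, so that $y\le Rg_2+\delta$ q.e. We conclude by letting $m\to+\infty$.
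\end{proof}

\begin{proposition}[\textbf{Control of the singular part}]\label{small}
Every solution $u$ to \eqref{P} satisfies, for every $\delta>0$ and q.e.\ in $\Omega$,
\begin{equation}\label{key}
R(f\chi_{\{u\le\delta\}})\le\delta,\qquad u\le R(\min\{f,h_\delta\})+\delta.
\end{equation}
\end{proposition}

\begin{proof}
Let $g_1=f\chi_{\{u\le\delta\}}$. On $\{g_1>0\}$ one has $Rg_1\le u\le\delta$, so Proposition~\ref{domin} with $g_2=0$ gives the first inequality. The second one follows from $f\le\min\{f,h_\delta\}+g_1$.
\end{proof}

The next estimates are versions for problem \eqref{P} of those of \cite[Section 5]{GMM2}.

\begin{proposition}[\textbf{Energy estimates}]\label{apriori}
Let $u$ be a solution to \eqref{P}. For $0<\delta\le k$ and $m>0$, one has $T_mG_k(u)\in V$ and
\begin{equation}\label{e1}
\|T_mG_k(u)\|^2\le\into h_\delta\,T_mG_k(u)\,d\sigma\le C_\delta(1+m).
\end{equation}
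Assume moreover \eqref{hH}, and let $\varphi\in V\cap L^\infty(\Omega)$. Then $G_k(u)\in V$ and
\begin{equation}\label{e2}
\|G_k(u)\|^2\le\into h_\delta\,G_k(u)\,d\sigma\le C_\delta,\qquad
\|\varphi\,\chi_{\{u\le k\}}Du\|_2\le\kappa k\|\varphi\|.
\end{equation}
The same estimates hold for $u_n$. Furthermore $\varphi Du_n\wto\varphi Du$ weakly in $L^2(\Omega)^N$, and
\begin{equation}\label{pde}
\into F(x,u)\varphi^2\,d\sigma=2\into\varphi\,ADuD\varphi+\into u\varphi^2\,d\mu<+\infty.
\end{equation}
\end{proposition}

\begin{proof}
Let $S=T_mG_k$. Where $S(u_n)>0$ one has $u\ge u_n>\delta$, hence $f\le h_\delta$. By \eqref{chain},
\[
\|S(u_n)\|^2\le\into h_\delta S(u_n)\,d\sigma\le m\into h_\delta'\,d\sigma+C_\delta\|S(u_n)\|.
\]
This gives \eqref{e1} for $u_n$, and then for $u$. Under \eqref{hH} the same argument applies to $S=G_k$. It gives the first part of \eqref{e2} and $G_k(u_n)\wto G_k(u)$ in $V$.

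Young's inequality shows that for $X,t\ge0$ and $b\in\mathbb R$,
\begin{equation}\label{young}
\alpha X^2\le4\beta tX\|D\varphi\|_2+t^2\into\varphi^2d\mu+b\quad\Longrightarrow\quad X^2\le\kappa^2t^2\|\varphi\|^2+\frac{2b}\alpha.
\end{equation}
Since $a(u_n,\varphi^2(k-T_k(u_n)))\ge0$, the left inequality holds with $X=\|\varphi DT_k(u_n)\|_2$, $t=k$ and $b=0$. This proves the second part of \eqref{e2} for $u_n$. For $0<j<k$, the sequence $\varphi D(G_j(u_n)-G_k(u_n))$ converges weakly to $\varphi\chi_{\{j<u\le k\}}Du$. Letting $j\to0$ gives the estimate for $u$.

The difference $\varphi Du_n-\varphi Du$ is within $2\kappa k\|\varphi\|$ in $L^2(\Omega)^N$ of $\varphi D(G_k(u_n)-G_k(u))$, which tends weakly to zero. As $k$ is arbitrary, $\varphi Du_n\wto\varphi Du$. Finally, \eqref{pde} is the limit of the equality $\into T_n(f)\varphi^2d\sigma=a(u_n,\varphi^2)$. Its last integral is finite because $u\le1+G_1(u)$.
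\end{proof}

Under \eqref{hH}, it follows that if $\mathcal D(\omega)\subset V$ for an open set $\omega$, then $u\in H^1_{\rm loc}(\omega)$ and $Du$ is its usual gradient there.

\section{Proofs of the homogenization Theorem~\ref{hom} and of the existence Theorem~\ref{exist}}

From now on we write $f^\eps=F^\eps(\cdot,u^\eps)$.

\begin{proof}[\textbf{Proof of Theorem~\ref{hom}}]\mbox{}

\noindent\textbf{First step.} Let $g^\eps\to g^0$ $\sigma$-a.e., where $0\le g^\eps\le h'+h''$ with $0\le h'\in L^1(\Omega;d\sigma)$ and $h''\in\cH$. We claim that
\begin{equation}\label{linL1}
R^\eps g^\eps\to R^0g^0\quad\text{in $\sigma$-measure.}
\end{equation}
For fixed $n$ and $\eps\ge0$, write $g^\eps=g_1^\eps+g_2^\eps$ with $g_1^\eps=\min\{g^\eps,n+h''\}$, so that $0\le g_2^\eps\le G_n(h')$. By \eqref{dom}, $g_1^\eps\to g_1^0$ strongly in $H^{-1}(\Omega)$. The operators $R^\eps$ are equibounded, so \eqref{lin} and \eqref{compact} give $R^\eps g_1^\eps\to R^0g_1^0$ in $L^1(\Omega;d\sigma)$. Applying \eqref{chain} with $S=T_1$ to $R^\eps(T_j(g_2^\eps))$ and letting $j\to+\infty$, we get
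\[
\Big(\into T_1(R^\eps g_2^\eps)\,d\sigma\Big)^2\le C\|T_1(R^\eps g_2^\eps)\|_\eps^2\le C\into G_n(h')\,d\sigma\qquad\forall\eps\ge0.
\]
The right-hand side tends to zero as $n\to+\infty$, which proves \eqref{linL1}.

\medskip
\noindent\textbf{Second step.} By \eqref{e1}, \eqref{compact} and a diagonal argument, we can extract a subsequence along which $T_jG_{1/j}(u^\eps)$ converges in $L^1(\Omega;d\sigma)$ for every integer $j\ge1$. This function differs from $u^\eps$ by at most $1/j$ on $\{u^\eps\le j\}$. Moreover, by \eqref{e1},
\[
\sigma(\{u^\eps\ge1+m\})\le\frac1m\into T_mG_1(u^\eps)\,d\sigma\le\frac{C\sqrt{1+m}}m.
\]
Hence $u^\eps$ is a Cauchy sequence in $\sigma$-measure. A further subsequence converges $\sigma$-a.e.\ to a finite Borel function $\bar u\ge0$. By \eqref{Feps}, $f^\eps$ converges $\sigma$-a.e.\ in $[0,+\infty]$ to $f^0=F^0(\cdot,\bar u)$.

\medskip
\noindent\textbf{Third step.} By Definition~\ref{sol} and \eqref{key}, for every $n$ and every $\delta>0$,
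\[
R^\eps(T_n(f^\eps))\le u^\eps\le R^\eps(\min\{f^\eps,h_\delta\})+\delta.
\]
Applying \eqref{linL1} on both sides, we obtain
\[
R^0(T_n(f^0))\le\bar u\le R^0(\min\{f^0,h_\delta\})+\delta\le R^0f^0+\delta\qquad\sigma\text{-a.e.}
\]
Letting $n\to+\infty$ and $\delta\to0$ shows that $u^0=R^0f^0$ coincides $\sigma$-a.e.\ with $\bar u$. Therefore $f^0=F^0(\cdot,u^0)$ $\sigma$-a.e., and $u^0$ is a solution to \eqref{P}$^0$. The weak convergences follow from the bounds \eqref{e1} and \eqref{e2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{exist}}]
The map $v\mapsto R(T_n(F(\cdot,v^+)))$ is continuous on $L^1(\Omega;d\sigma)$ by \eqref{dom}, and its range is relatively compact by \eqref{compact}. By Schauder's theorem it has a fixed point, which is a solution for the nonlinearity $T_n(F)$. Theorem~\ref{hom}, applied to these nonlinearities and to the constant sequence $(A,\mu)$, yields a solution to \eqref{P}.

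Let now $F$ be nonincreasing, let $v_1,v_2$ be two solutions and let $f_i=F(\cdot,v_i)$. Write $f_i=g+g_i$, where $g=\min\{f_1,f_2\}$ and $g_i=0$ on $\{f_i=g\}$. Then $v_i=Rg+Rg_i$, and $Rg$ is finite $\sigma$-a.e. On $\{g_1>0\}$ one has $f_1>f_2$, hence $v_1<v_2$, hence $Rg_1\le Rg_2$ $\sigma$-a.e. Proposition~\ref{domin} gives $v_1\le v_2$ q.e., and equality follows by symmetry.
\end{proof}

\section{Proofs of the corrector Theorems~\ref{cor} and~\ref{energy}}

We first collect the facts that we need about the linear problem.

\begin{proposition}\label{lincor}
Assume \eqref{lin}.
\begin{itemize}
\item[i)] If, along a subsequence, $z^\eps\in V^\eps$ has bounded energy and $z^\eps\wto z$ in $H_0^1(\Omega)$, then $z\in V^0$.
\item[ii)] Linear combinations of linear correctors are linear correctors. If $y^\eps$ is a linear corrector of $y$, then $\|y^\eps\|_\eps\to\|y\|_0$. In particular the energy of the difference of two linear correctors of $y$ tends to zero.
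\item[iii)] If $y_j\to y$ in $V^0$ and $y_j^\eps$ is a linear corrector of $y_j$, then $y^\eps_{j(\eps)}$ is a linear corrector of $y$ for some sequence $j(\eps)\to+\infty$.
\item[iv)] Every $y\in V^0$ has a linear corrector, which can be chosen nonnegative if $y\ge0$.
\end{itemize}
\end{proposition}

\begin{proof}
i) For $\xi\in H^{-1}(\Omega)$ one has $\|R^\eps\xi\|_\eps^2=\langle\xi,R^\eps\xi\rangle\to\|R^0\xi\|_0^2$. From $\langle\xi,z^\eps\rangle=a^\eps(R^\eps\xi,z^\eps)$ we deduce that $|\langle\xi,z\rangle|\le C\|R^0\xi\|_0$. By the Hahn--Banach and Lax--Milgram theorems, there exists $z'\in V^0$ such that $\langle\xi,z\rangle=a^0(R^0\xi,z')=\langle\xi,z'\rangle$ for every $\xi$. Hence $z=z'$.

ii) Linearity is clear. For the convergence, take $z^\eps=y^\eps$ in Definition~\ref{deflc}.

iii) By ii), we can let $j(\eps)$ tend to infinity so slowly that
\[
\|y_i^\eps-y^\eps_{j(\eps)}\|_\eps\le\|y_i-y_{j(\eps)}\|_0+1/j(\eps)\qquad\forall i\le j(\eps).
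\]
Then $\limsup_\eps\|y_i^\eps-y_{j(\eps)}^\eps\|_\eps\le\|y_i-y\|_0$, which is arbitrarily small for large $i$. Since the forms $a^\eps$ are equibounded, the properties of Definition~\ref{deflc} pass from $y_i^\eps$ to $y^\eps_{j(\eps)}$.

iv) The range of $R^0$ is dense in $V^0$, because $a^0(R^0\xi,z)=0$ for every $\xi$ implies $z=0$. Since $R^\eps\xi$ is a linear corrector of $R^0\xi$, existence follows from iii). If $y\ge0$, then $(y^\eps)^-\wto0$, so that $\|(y^\eps)^-\|_\eps^2=-a^\eps(y^\eps,(y^\eps)^-)\to0$. Thus $(y^\eps)^+$ is also a linear corrector of $y$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{cor}}]
Set $u_n^\eps=R^\eps(T_n(f^\eps))$, $v_n^\eps=u_n^\eps-c_\delta^\eps$ and $v^\eps=u^\eps-c_\delta^\eps$. Then
\begin{equation}\label{eqv}
a^\eps(v_n^\eps,z)=\into T_n(f^\eps)z\,d\sigma-a^\eps(c_\delta^\eps,z)\qquad\forall z\in V^\eps.
\end{equation}
Moreover $v_n^\eps\to v^\eps$ q.e.\ as $n\to+\infty$, and $v^\eps\to T_\delta(u^0)$ in $\sigma$-measure as $\eps\to0$.

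\medskip
\noindent\textbf{First step.} We take $z=\zeta_n^\eps=G_\delta(v_n^\eps)$ in \eqref{eqv}. Where $\zeta_n^\eps>0$ one has $u^\eps>\delta$, because $c_\delta^\eps\ge0$. Elsewhere $T_n(f^\eps)\zeta_n^\eps\le0$. By \eqref{chain},
\begin{equation}\label{zeta}
\|\zeta_n^\eps\|_\eps^2\le e_n^\eps:=\into h_\delta|\zeta_n^\eps|\,d\sigma-a^\eps(c_\delta^\eps,\zeta_n^\eps).
\end{equation}
By \eqref{hH}, $e_n^\eps\le C\|\zeta_n^\eps\|_\eps$, so $\|\zeta_n^\eps\|_\eps$ is bounded independently of $n$ and $\eps$. Hence $\zeta_n^\eps\wto\zeta^\eps=G_\delta(v^\eps)$ in $V^\eps$ as $n\to+\infty$, and by \eqref{compact}
\[
\|\zeta^\eps\|_\eps^2\le e^\eps:=\lim_ne_n^\eps=\into h_\delta|\zeta^\eps|\,d\sigma-a^\eps(c_\delta^\eps,\zeta^\eps).
\]
The sequence $\zeta^\eps$ has bounded energy and tends in measure to $G_\delta(T_\delta(u^0))=0$. It therefore tends weakly to zero in $H^1_0(\Omega)$. By \eqref{compact} and Definition~\ref{deflc}, $e^\eps\to0$. This proves \eqref{cor1}.

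\medskip
\noindent\textbf{Second step.} We take $z=\psi_n^\eps=(\varphi^\eps)^2(\delta-T_\delta(v_n^\eps))$ in \eqref{eqv}. This function of $V^\eps$ is nonnegative, so the singular term can be discarded: $a^\eps(v_n^\eps,\psi_n^\eps)\ge-a^\eps(c_\delta^\eps,\psi_n^\eps)$. Expanding the left-hand side gives
\begin{align*}
\into(\varphi^\eps)^2A^\eps DT_\delta(v_n^\eps)DT_\delta(v_n^\eps)
&\le2\into\varphi^\eps(\delta-T_\delta(v_n^\eps))A^\eps Dv_n^\eps D\varphi^\eps\\
&\quad+\into(\varphi^\eps)^2v_n^\eps(\delta-T_\delta(v_n^\eps))\,d\mu^\eps+a^\eps(c_\delta^\eps,\psi_n^\eps).
\end{align*}
For every real $s$ one has $0\le\delta-T_\delta(s)\le2\delta$ and $s(\delta-T_\delta(s))\le\delta^2$. Let $M=\sup_\eps\|\varphi^\eps\|_\infty$. By \eqref{zeta}, $\alpha\|\varphi^\eps D\zeta_n^\eps\|_2^2\le M^2e_n^\eps$. Adding the two inequalities, we see that $X=\|\varphi^\eps Dv_n^\eps\|_2$ satisfies
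\[
\alpha X^2\le4\beta\delta X\|D\varphi^\eps\|_2+\delta^2\into(\varphi^\eps)^2d\mu^\eps+a^\eps(c_\delta^\eps,\psi_n^\eps)+M^2e_n^\eps.
\]
By \eqref{e2}, $\|\varphi^\eps Du_n^\eps\|_2$ is bounded independently of $n$ and $\eps$, and hence so is $\|\psi_n^\eps\|_\eps$. Thus $\psi_n^\eps\wto\psi^\eps=(\varphi^\eps)^2(\delta-T_\delta(v^\eps))$ in $V^\eps$, and $\psi^\eps$ has bounded energy. We apply \eqref{young} and let $n\to+\infty$. Since $\varphi^\eps Dv_n^\eps\wto\varphi^\eps Dv^\eps$ by Proposition~\ref{apriori}, we obtain
\begin{equation}\label{almost}
\|\varphi^\eps Dv^\eps\|_2^2\le\kappa^2\delta^2\|\varphi^\eps\|_\eps^2+\frac2\alpha\big(a^\eps(c_\delta^\eps,\psi^\eps)+M^2e^\eps\big).
\end{equation}

\medskip
\noindent\textbf{Third step.} From any subsequence we can extract another one along which $\varphi^\eps\wto\varphi$ in $H^1_0(\Omega)$. Then $\psi^\eps\wto\psi=\varphi^2(\delta-u^0)^+$, and by Definition~\ref{deflc}
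\[
a^\eps(c_\delta^\eps,\psi^\eps)\to a^0(G_\delta(u^0),\psi).
\]
The product $G_\delta(u^0)\psi$ vanishes a.e., hence q.e. Both terms of $a^0(G_\delta(u^0),\psi)$ are therefore zero. It follows that $a^\eps(c_\delta^\eps,\psi^\eps)\to0$ along the whole sequence, and \eqref{almost} gives \eqref{cor2}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{energy}}]
Set $\cE^\eps=\into f^\eps u^\eps d\sigma$ for $\eps\ge0$. We show that i) and ii) are both equivalent to
\begin{equation}\label{E}
\cE^\eps\to\cE^0<+\infty.
\end{equation}

\noindent\textbf{First step.} Let $S_\delta=G_\delta+T_\delta G_\delta$. For $s\ge0$ one has $S_\delta(s)=\min\{s,2(s-\delta)^+\}$, which is $0$ for $s\le\delta$ and $s$ for $s\ge2\delta$. By \eqref{e2}, $S_\delta(u^\eps)\wto S_\delta(u^0)$ in $H^1_0(\Omega)$. By \eqref{dom},
\[
I_\delta^\eps:=\into f^\eps S_\delta(u^\eps)\,d\sigma=\into\min\{f^\eps,h_\delta\}S_\delta(u^\eps)\,d\sigma\to I^0_\delta<+\infty.
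\]
Moreover $I_\delta^0\uparrow\cE^0$ as $\delta\downarrow0$, and
\[
\int_{\{u^\eps\le\delta\}}f^\eps u^\eps\,d\sigma\le\cE^\eps-I^\eps_\delta\le\int_{\{u^\eps\le2\delta\}}f^\eps u^\eps\,d\sigma.
\]
Hence ii) is equivalent to \eqref{E}.

\medskip
\noindent\textbf{Second step.} If i) holds, Propositions~\ref{finite} and~\ref{lincor} give $\cE^\eps=\|u^\eps\|_\eps^2\to\|u^0\|_0^2=\cE^0$.

Conversely, assume \eqref{E}. By Proposition~\ref{finite}, $u^0\in V^0$, the sequence $u^\eps$ has bounded energy for $\eps$ small, and $u^\eps\wto u^0$. Let $y^\eps\ge0$ be a linear corrector of $u^0$. By \eqref{weak},
\[
\|u^\eps-y^\eps\|_\eps^2=\cE^\eps-\into f^\eps y^\eps\,d\sigma-a^\eps(y^\eps,u^\eps-y^\eps).
\]
The last term tends to zero by Definition~\ref{deflc}. Since $y^\eps\to u^0$ in $\sigma$-measure, Fatou's lemma on $\{u^0>0\}$ gives $\liminf_\eps\into f^\eps y^\eps d\sigma\ge\cE^0$. This proves i).

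\medskip
\noindent\textbf{Third step.} Assume \eqref{tors}. By the definition of $\tau^\eps$ and monotone convergence,
\[
\into g\,\tau^\eps\,d\sigma=\into R^\eps g\,dx\qquad\text{for every Borel function }g\ge0.
\]
For $g=\chi_{\{\tau^\eps=0\}}$ this gives $R^\eps g=0$, so that $\into gu_n^\eps\,d\sigma=a^\eps(R^\eps g,u_n^\eps)=0$. Thus $\tau^\eps>0$ $\sigma$-a.e.\ on $\{u^\eps>0\}$. For $g=f^\eps\chi_{\{u^\eps\le t\}}$ it gives, by \eqref{key},
\[
\int_{\{u^\eps\le t\}}f^\eps\tau^\eps\,d\sigma\le t|\Omega|.
\]
Let $0<t\le1$ and $\lambda>0$. We use this bound where $\tau^\eps>\lambda$, and \eqref{tors} where $0<\tau^\eps\le\lambda$:
\[
\int_{\{t/2<u^\eps\le t\}}f^\eps u^\eps\,d\sigma\le\frac{t^2|\Omega|}\lambda+2^\gamma t^{1-\gamma}\int_{\{0<\tau^\eps\le\lambda\}}h\,d\sigma\le C\Big(\frac{t^2}\lambda+t^{1-\gamma}\lambda^\theta\Big).
\]
For $\lambda=t^{(1+\gamma)/(1+\theta)}$ both terms in the bracket equal $t^\eta$, where $\eta=(1+2\theta-\gamma)/(1+\theta)>0$. Summing over $t=2^{-j}\delta$, $j\ge0$, we get $\int_{\{u^\eps\le\delta\}}f^\eps u^\eps d\sigma\le C\delta^\eta$ for $\delta\le1$. This proves ii).
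\end{proof}

\section{Proofs of the corrector Theorems~\ref{corCM} and~\ref{corH1}}

We will use the fact that a function $v\in H^1(\oeps)$ belongs to $H^1_0(\oeps)$ if $|v|\le z$ for some $z\in H^1_0(\oeps)$.

\begin{proposition}\label{pcor}
Assume \eqref{w1} and \eqref{w2}. Then $p^\eps$ satisfies \eqref{w1}, and $p^\eps y$ is a linear corrector of $y$ for every $y\in H^1_0(\Omega)\cap L^\infty(\Omega)$.
\end{proposition}

\begin{proof}
\textbf{First step.} This step is the computation of \cite{CM}. Let $B$ be $A$ or $\tA$. Let $\pi^\eps$ satisfy \eqref{w1} and
\begin{equation}\label{pi}
\into BD\pi^\eps Dz^\eps\to\into z\,d\mu
\end{equation}
whenever $z^\eps\in H^1_0(\oeps)$ and $z^\eps\wto z$ in $H^1_0(\Omega)$ along a subsequence. We claim that, for such $z^\eps$,
\begin{equation}\label{piy}
\into BD(\pi^\eps y)Dz^\eps\to\into BDyDz+\into yz\,d\mu\qquad\forall y\in H^1_0(\Omega)\cap L^\infty(\Omega).
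\end{equation}
The left-hand side equals
\[
\into\pi^\eps BDyDz^\eps+\into BD\pi^\eps D(yz^\eps)-\into z^\eps BD\pi^\eps Dy.
\]
Suppose first that $y\in\mathcal D(\Omega)$, or that $z^\eps$ is bounded in $L^\infty(\Omega)$. Then $yz^\eps\in H_0^1(\oeps)$ converges weakly to $yz$, while $z^\eps Dy$ and $\pi^\eps Dy$ converge strongly in $L^2(\Omega)^N$. So \eqref{piy} holds in these two cases. The second case with $z^\eps=\pi^\eps y$ gives $\|\pi^\eps y\|_\eps\to\|y\|_0$ for every $y\in H^1_0(\Omega)\cap L^\infty(\Omega)$. Since $\mu$ is finite, such a $y$ is the limit in $V^0$ of functions $\phi_j\in\mathcal D(\Omega)$. As $\lim_\eps\|\pi^\eps(y-\phi_j)\|_\eps=\|y-\phi_j\|_0$ and $z\in V^0$, the claim follows from the first case.

\medskip
\noindent\textbf{Second step.} The sequence $q^\eps$ of \eqref{p} is bounded in $H^1_0(\Omega)$. Let $q\in V^0$ be a weak cluster point. For $y\in H^1_0(\Omega)\cap L^\infty(\Omega)$, the antisymmetry of $\tA-A$ gives
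\[
\into\tA D(w^\eps y)Dq^\eps=\into ADq^\eps D(w^\eps y)=\into w^\eps(\tA-A)Dw^\eps Dy\to0.
\]
By \eqref{w2}, \eqref{piy} holds for $B=\tA$ and $\pi^\eps=w^\eps$. Hence $a^0(q,y)=0$, and the choice $y=T_m(q)$ gives $q=0$. Thus $\hat w^\eps=w^\eps+q^\eps$ tends weakly to $1$ in $H^1(\Omega)$, and
\[
\into AD\hat w^\eps Dz=\langle\nu^\eps,z\rangle\qquad\forall z\in H^1_0(\oeps).
\]
The functions $(\hat w^\eps)^-$ and $(\hat w^\eps-1)^+$ are bounded by $|q^\eps|$, so they are admissible test functions. The first one gives $\hat w^\eps\ge0$, since $\nu^\eps\ge0$. The second one gives
\[
\alpha\|D(\hat w^\eps-1)^+\|_2^2\le\langle\nu^\eps,(\hat w^\eps-1)^+\rangle\to0.
\]
Therefore $p^\eps=\hat w^\eps-(\hat w^\eps-1)^+$ satisfies \eqref{pi} with $B=A$. It also satisfies \eqref{w1}, because $p^\eps-w^\eps\in H^1_0(\oeps)\cap L^\infty(\Omega)$. The first step completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{corCM}}]
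By Proposition~\ref{apriori}, $u^\eps\in H^1_{\rm loc}(\oeps)$ and $u^0\in H^1_{\rm loc}(\Omega)$.

\medskip
\noindent\textbf{First step.} As $m\to+\infty$, $G_1(T_m(u^0))\to G_1(u^0)$ in $V^0$. By Propositions~\ref{pcor} and~\ref{lincor}~iii), there exist positive integers $m^\eps\to+\infty$ such that $c_1^\eps=p^\eps G_1(T_{m^\eps}(u^0))$ is a linear corrector of $G_1(u^0)$. For every $0<\delta\le1$, the nonnegative function
\[
c_\delta^\eps=p^\eps G_\delta(T_{m^\eps}(u^0))=c_1^\eps+p^\eps G_\delta(T_1(u^0))
\]
is then a linear corrector of $G_\delta(u^0)$, and
\[
r^\eps=(u^\eps-c_\delta^\eps)-p^\eps T_\delta(u^0).
\]
Let $\varphi^\eps$ be as in \eqref{CM2}. Since $\mu$ is finite, $\varphi^\eps$ is also bounded in $V^0$. Estimate \eqref{e2} for $u^0$ gives
\[
\|\varphi^\eps D(p^\eps T_\delta(u^0))\|_2\le\delta\|\varphi^\eps\|_\infty\|Dp^\eps\|_2+\kappa\delta\|\varphi^\eps\|_0\le C\delta.
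\]
Together with \eqref{cor2}, this yields $\limsup_\eps\|\varphi^\eps Dr^\eps\|_2\le C\delta$, with $C$ independent of $\delta$. This proves \eqref{CM2}.

\medskip
\noindent\textbf{Second step.} Let $k>0$ and $\delta=\min\{k,1\}$. The functions $c^\eps$ and $c_\delta^\eps+\delta p^\eps$ coincide on $\{u^0>\delta\}$, and both are at most $k$ elsewhere. Hence $G_k(c^\eps)=G_k(c_\delta^\eps+\delta p^\eps)$. This function is bounded in $H^1(\Omega)$ and lies between $0$ and $c_\delta^\eps$, so it belongs to $H_0^1(\oeps)$. Since $k$ is arbitrary, we can apply \eqref{CM2} to
\[
\varphi^\eps=T_1\Big(\frac2k\big(G_{k/2}(u^\eps)+G_{k/2}(c^\eps)\big)\Big).
\]
We obtain
\begin{equation}\label{above}
\int_{\{u^\eps>k\}\cup\{c^\eps>k\}}|Dr^\eps|^2\to0.
\end{equation}
The domain of integration contains $\{|r^\eps|>k\}$, and $|G_k(r^\eps)|\le G_k(u^\eps)+G_k(c^\eps)$. Therefore $G_k(r^\eps)$ belongs to $H^1_0(\oeps)$ and tends strongly to zero.

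\medskip
\noindent\textbf{Third step.} We have
\[
D\big(G_k(u^\eps)-G_k(c^\eps)\big)=\chi_{\{c^\eps>k\}}Dr^\eps+\big(\chi_{\{u^\eps>k\}}-\chi_{\{c^\eps>k\}}\big)Du^\eps.
\]
The first term tends to zero by \eqref{above}. Where the second one does not vanish, $k$ lies between $u^\eps$ and $c^\eps$. For $0<t\le k/2$, this set is contained in $\{|u^\eps-k|\le t\}\cup\{|r^\eps|>t\}$.

The function $\psi^\eps=T_1(\frac2t|G_{t/2}(r^\eps)|)$ equals $1$ on $\{|r^\eps|>t\}$, and $\|\psi^\eps\|_\eps\to0$ by the second step. For $m\ge1$, \eqref{e2} gives
\[
\int_{\{|r^\eps|>t\}}|Du^\eps|^2\le\kappa^2m^2\|\psi^\eps\|_\eps^2+\frac1\alpha\into h_1G_m(u^\eps)\,d\sigma.
\]
Letting $\eps\to0$ and then $m\to+\infty$, we see that the left-hand side tends to zero. On the other set we apply \eqref{e1} to $T_{2t}G_{k-t}(u^\eps)$, which is at most $T_{2t}G_{k/2}(u^\eps)$. This gives
\[
\limsup_\eps\int_{\{|u^\eps-k|\le t\}}|Du^\eps|^2\le\frac1\alpha\into h_{k/2}\,T_{2t}G_{k/2}(u^0)\,d\sigma.
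\]
The right-hand side tends to zero with $t$ by dominated convergence. This completes the proof of \eqref{CM1}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{corH1}}]
It is enough to prove assertion ii) of Theorem~\ref{energy}. Indeed $u^0$ then belongs to $V^0$, the sequence $c^\eps=c_1^\eps+p^\eps T_1(u^0)$ is a linear corrector of $u^0$ by Proposition~\ref{pcor}, and assertion i) is the desired result.

\medskip
\noindent\textbf{Case a).} By \eqref{pde} with $\varphi\in\mathcal D(\Omega)\subset V^0$, the function $f^0$ is finite $\sigma$-a.e. Hence $f^\eps u^\eps\to f^0u^0$ $\sigma$-a.e., including on $\{u^0=0\}$. For $\delta\le1$ one has $f^\eps u^\eps\le h$ on $\{u^\eps\le\delta\}$, so Fatou's lemma gives
\[
\limsup_\eps\int_{\{u^\eps\le\delta\}}f^\eps u^\eps\,d\sigma\le\int_{\{0<u^0\le\delta\}}h\,d\sigma.
\]
The right-hand side tends to zero with $\delta$.

\medskip
\noindent\textbf{Case b).} We show that $\int_{\oeps}(\tau^\eps)^{-\theta}$ is bounded for small $\eps$, for every $0\le\theta<1$. Then \eqref{tors} holds for $\theta$ close to $1$.

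Let $\tau\in H_0^1(\Omega)$ solve $-\Delta\tau=1$ in $\Omega$, and let $M=\max\tau$. By Hopf's lemma $\tau\ge c\,d$. Here and below $c>0$ denotes constants independent of $\eps$. Let $W^\eps$ be the continuous function which is $0$ on the holes, $1$ outside the balls $B(x_i,\eps)$, and radial in each annulus $\rho^\eps<t=|x-x_i|<\eps$, with
\[
\frac{dW^\eps}{dt}=\frac{K^\eps}N(\eps^Nt^{1-N}-t),\qquad\frac1{K^\eps}=\frac1N\int_{\rho^\eps}^\eps(\eps^Nt^{1-N}-t)\,dt.
\]
The number $1/K^\eps$ tends to $C_0^{2-N}/(N(N-2))$ if $N\ge3$ and to $C_0/2$ if $N=2$, so $K^\eps$ is bounded. One has $-\Delta W^\eps=K^\eps$ in the annuli, and the radial derivative vanishes at $t=\eps$. Hence $-\Delta W^\eps\le K^\eps$ in $\oeps$. The function $\tau-M(1-W^\eps)$ is nonpositive on $\partial\oeps$, so the maximum principle gives
\[
\tau-M(1-W^\eps)\le(1+MK^\eps)\,\tau^\eps\quad\text{in }\oeps.
\]
Therefore $\tau^\eps\ge c\,d$ outside the open balls $B(x_i,\eps)$.

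In $\overline B(x_i,\eps)$ one has $\frac12d(x_i)\le d\le\frac32d(x_i)$. In the annulus, $\tau^\eps$ is superharmonic, while $w^\eps$ is harmonic and is a concave function of $t$. Thus
\[
\tau^\eps\ge c\,d(x_i)\,w^\eps\ge c\,d(x_i)\,\frac{t-\rho^\eps}\eps.
\]
Since $\theta<1$, the integral of $(\tau^\eps)^{-\theta}$ over the annulus is at most $C\eps^Nd(x_i)^{-\theta}\le C\int_{B(x_i,\eps)}d^{-\theta}$. Summing over $i$ and adding the integral outside the balls, we obtain
\[
\int_{\oeps}(\tau^\eps)^{-\theta}\le C\into d^{-\theta}<+\infty,
\]
which completes the proof.
\end{proof}

\end{document}
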